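# THE ENERGY DEPENDENCE OF THE EFFECTIVE CROSS-SECTION IN THE QCD DIPOLE CASCADE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the high energy behaviour of the effective cross-section for multiple parton scattering in the leading logarithmic dipole cascade, keeping all the correlations generated by dipole splitting. With running coupling and a confinement radius, $\sigma_{eff}$ rises as $\ln s$, with an explicit coefficient that is the same for all hard processes. In the scale invariant cascade it rises as $\ln^4 s$. With confinement and fixed coupling it stays bounded, although the single scattering cross-sections grow as a power. In the confined cascade the rise is therefore due to asymptotic freedom.

## 1 Introduction

Measurements of double parton scattering (DPS), from the ISR to the LHC, are usually reported through the effective cross-section defined by

$$\sigma^{DPS}_{12}=\frac m2\,\frac{\sigma_1\sigma_2}{\sigma_{eff}},\tag{1}$$

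where $m=1$ for identical final states and $m=2$ otherwise. Pancheri, Grau, Pacetti and Srivastava [1] noted that gluon dominated data suggest a rise of $\sigma_{eff}$ with energy, and argued that it cannot tend to a constant. Their argument gives no rate, and their models disagree on the trend. Here we obtain the energy dependence from small-$x$ evolution.

Gribov diffusion is known to widen the profile of independent partons [2]. With correlations included, a slow rise of $\sigma_{eff}$ was found numerically in the Lund dipole model [3] and in Reggeon field theory [4]. Ref. [3] also identified the role of multiplicity fluctuations. Recent studies of $\sigma_{eff}$ include [5]. At fixed coupling, two-parton distributions with the triple Pomeron term were computed by Braun and Treleani [6], and dipole correlations were studied in [7,8].

The behaviour of a single Pomeron is also known. Running coupling produces a pole [9] with a positive slope [10], while a cutoff at fixed coupling leaves the slope at zero [11]. The scale invariant profile is described in [12]. These results, with [6], already suggest the powers of $\ln s$ found below. What we add is a proof of the laws for $\sigma_{eff}$ itself, with the splitting terms controlled at all distances, together with their coefficients and their extension to $n$ scatterings.

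Sect. 2 sets up the framework and states three results, which are proved in Sects. 3, 4 and 5. Sect. 6 relates them to data and other models.

## 2 Gluon distributions in a hadron

Let $\rho_i(\mathbf z)$ be the transverse density of the gluons that can enter the $i$-th hard scattering, in one configuration of a hadron. With $\mathbb E$ the average over configurations, put

$$F=\mathbb E\,\rho_1(\mathbf z_1)\cdots\rho_n(\mathbf z_n),\qquad G_i=\int d^2z\,\mathbb E\rho_i .$$

For local scatterings of unpolarized gluons in hadrons $A$ and $B$, the $n$-parton effective cross-section [13] is given by

$$\frac1{\sigma_{eff,n}^{\,n-1}}=\frac{I[F^A,F^B]}{\prod_iG_i^AG_i^B},\qquad I[F,F']=\int d^2b\prod_i d^2z_i\;F(\{\mathbf z_i\})\,F'(\{\mathbf z_i-\mathbf b\}),\tag{2}$$

and $\sigma_{eff}=\sigma_{eff,2}$.

The argument of [1] assumes $\sigma^{DPS}_{12}<\sigma_1$. Unitarity does not require this, since $\sigma^{DPS}$ counts pairs of scatterings. For Poisson distributed scatterings with means $\sigma_iT(\mathbf b)$ and a fixed $T$, $\sigma_{eff}=1/\int T^2$ is constant however fast the $\sigma_i$ grow. A rise has to come from the dynamics.

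We use Mueller's cascade [7]. A dipole $d=(\mathbf x_0,\mathbf x_1)$ has vector $\mathbf r=\mathbf x_0-\mathbf x_1$ and centre $\mathbf x$. It splits into $(\mathbf x_0,\mathbf x_2)$ and $(\mathbf x_2,\mathbf x_1)$ at the rate

$$dK=\frac{\bar\alpha(r)}{2\pi}\,\frac{r^2\,d^2x_2}{x_{02}^2\,x_{12}^2}$$

per unit rapidity. Confinement is modelled by discarding dipoles larger than $R$. We call the coupling *running* if it is positive and bounded, $\bar\alpha(r)\to0$ as $r\to0$, and $\int_{r<R}d^2r/\bar\alpha<\infty$. The one-loop coupling, frozen at large $r$, qualifies.

A hadron starts as a nonempty collection of boundedly many dipoles, smaller than $R$, in a bounded region. Their vectors have a bounded joint probability density and may otherwise be correlated in any way. The density $\rho_i$ is the sum, over the dipoles present at rapidity $y_i\simeq\ln(1/x_i)$, of

$$w_i(d;\mathbf z)=\frac{\ell\,r^2}{(|\mathbf x_0-\mathbf z|^2+\ell^2)(|\mathbf x_1-\mathbf z|^2+\ell^2)},\qquad \ell=1/Q_i .\tag{3}$$

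This is the squared Weizsäcker–Williams field of the dipole, regulated at the hard scale $Q_i$. Its normalization cancels in (2).

For functions of a dipole that vanish when $r>R$, define

$$Lf=\int dK\,(f_{02}+f_{21}-f_{01}),\qquad V[f,g]=\int dK\,(f_{02}g_{21}+g_{02}f_{21}),\qquad P_t=e^{tL}.$$

The evolution $P_t$ preserves positivity. Let $F_S$ be the moment for a subset $S$ of the gluons when the cascade starts from one dipole. Then $F_{\{i\}}=P_{y_i}w_i$. For $|S|\ge2$ the usual moment equations [7] give

$$F_S(y)=\sum_{\{S_1,S_2\}}\int_0^{y_j}dt\,P_tV[F_{S_1}(y-t),F_{S_2}(y-t)]+P_{y_j}\big[w_jF_{S\setminus j}(y-y_j)\big].\tag{4}$$

Here $y_j$ is the smallest rapidity in $S$, $y-t$ means that all rapidities are lowered by $t$, and the sum is over divisions of $S$ into two nonempty parts. For a hadron $H$, $F^H$ is the average of the sum of products of the $F_S$ over all assignments of gluons to initial dipoles.

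We shall use the following standard facts [7,9]. For $\bar\alpha=1$ and $R=\infty$, $P_t$ commutes with Möbius maps, and

$$P_t\,r^{2\gamma}=e^{t\chi(\gamma)}r^{2\gamma},\qquad \chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma),\qquad 0<\mathrm{Re}\,\gamma<1 .\tag{5}$$

The function $\chi_\lambda=\chi(\frac{1+i\lambda}2)$ is even and decreasing in $|\lambda|$. Near zero it equals $\omega-D\lambda^2+O(\lambda^4)$, with $\omega=4\ln2$ and $D=7\zeta(3)/2$.

Now keep the $Q_i$ fixed and let all $y_i^A,y_i^B\to\infty$, with $y_i^A+y_i^B=Y+O(1)$ and $Y=\ln s$. We shall show the following.

**I. Running coupling, $R<\infty$.** For every $n\ge2$,

$$\sigma_{eff,n}=4\pi\alpha'Y\left(\frac{n}{m_n^A\,m_n^B}\right)^{1/(n-1)}[1+o(1)].\tag{6}$$

The slope $\alpha'$ is given in (11). The constant $m_n^H$ is the limit of $\mathbb E\mathcal N^n/(\mathbb E\mathcal N)^n$, where $\mathcal N=\int\rho\,d^2z$. These constants are finite and positive. They depend neither on the $Q_i$ nor on the rapidities of the scatterings.

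**II. Fixed coupling, $R=\infty$.** For $2\le n\le9$,

$$\sigma_{eff,n}^{\,n-1}=\Sigma_n\prod_{i=1}^n(D\bar\alpha y_i^A)(D\bar\alpha y_i^B)\,[1+o(1)],\tag{7}$$

with $0<\Sigma_n<\infty$ given in (19).

**III. Fixed coupling, $R<\infty$.** For two identical hard scatterings, $\sigma_{eff}$ stays between two positive constants, while $\sigma_1\to\infty$.

Below, $C$ and $c$ denote positive constants independent of the rapidities, and $\asymp$ means that a ratio lies between two such constants.

## 3 The running coupling model for $\sigma_{eff}$

*The evolution operator.* Write $f=e^{i\mathbf q\cdot\mathbf x}r^2\phi(\mathbf r)$, with $\phi=0$ for $r>R$. Then $Lf$ has the same form, with $\phi$ replaced by $\mathcal L_q\phi$. Real emission gives the kernel $\bar\alpha(r)\cos(\mathbf q\cdot\mathbf l/2)/(\pi l^2)$, where $\mathbf l=\mathbf r-\mathbf r'$. The virtual term can be eliminated using (5) at $\gamma=1/2$.

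Thus $\mathcal L_q$ is the self-adjoint operator on $\mathcal H=L^2(r<R,\ d^2r/\bar\alpha)$ with quadratic form

$$a_q[\phi]=\omega\!\int|\phi|^2-\mathcal E[\phi]-\iint\frac{1-\cos(\mathbf q\cdot\mathbf l/2)}{\pi l^2}\,\phi^*\phi',\qquad \mathcal E[\phi]=\frac1{2\pi}\iint\frac{|r\phi-r'\phi'|^2}{r\,r'\,l^2}.\tag{8}$$

Here $\phi'=\phi(\mathbf r')$, and the integrals are over the whole plane. For radial $\phi$, put $g=r\phi$, $u=\ln(R/r)$ and $\hat g(\lambda)=\int_0^\infty e^{i\lambda u}g\,du$. By (5),

$$\int|\phi|^2=\int d\lambda\,|\hat g|^2,\qquad a_0[\phi]=\int d\lambda\,\chi_\lambda|\hat g|^2.\tag{9}$$

*The leading pole.* Suppose that $\phi_j\to0$ weakly in $\mathcal H$ and that $\mathcal E[\phi_j]$ is bounded. We show that $\int|\phi_j|^2\to0$, by an averaging argument as in [14].

Let $g_j=r\phi_j$, and let $J$ be the probability density proportional to $1/l^2$ on $\eta<l<R$. The Schwarz inequality gives

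$$\int_{r<R}|g_j-J*g_j|^2\le\frac{2R^2\,\mathcal E[\phi_j]}{\ln(R/\eta)}.$$

Convolution with $J$ is compact on the disc, so $J*g_j\to0$ there. Letting $\eta\to0$ shows that $g_j\to0$ in $L^2$. The region $r<\epsilon$ contributes at most $\|\phi_j\|^2\sup_{r<\epsilon}\bar\alpha$ to $\int|\phi_j|^2$. This is small by asymptotic freedom, and the claim follows.

An infinite orthonormal sequence with $a_0[\phi_j]\ge\delta>0$ would have bounded $\mathcal E$ and $\omega\int|\phi_j|^2\ge\delta$. That is now excluded, so the positive spectrum of $\mathcal L_0$ is discrete. It is not empty, because a broad smooth $g$ in (9) gives $a_0>0$.

The kernel $1/l^2$ is strictly positive. By the Perron–Frobenius theorem [15], the top eigenvalue $\Delta>0$ is therefore simple, and its eigenfunction $h$ is positive and radial. We take $\|h\|=1$.

*The trajectory.* Let $\Delta(q)$ be the top of the spectrum of $\mathcal L_q$. The last term of $a_q$ is a bounded perturbation, analytic in $\mathbf q$, with leading kernel $(\mathbf q\cdot\mathbf l)^2/(8\pi l^2)$. First order perturbation theory and an angular average give

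$$\Delta(q)=\Delta-\alpha'q^2+O(q^4),\tag{10}$$

$$\alpha'=\frac1{16\pi}\Big(\int h\,d^2r\Big)^2,\qquad 0<\alpha'\le\frac1{16\pi}\int_{r<R}\bar\alpha\,d^2r .\tag{11}$$

The upper bound is the Schwarz inequality.

We also need to control large $q$. From (8),

$$a_q[\phi]=a_0[|\phi|]-\iint\frac{|\phi\phi'|-\cos(\mathbf q\cdot\mathbf l/2)\,\mathrm{Re}\,\phi^*\phi'}{\pi l^2}\le a_0[|\phi|]-W_q[|\phi|],$$

$$W_q[\phi]=\iint\frac{1-\cos\mathbf q\cdot\mathbf l}{16\pi R^2}\,\phi\phi'.$$

We used $l\le2R$ and $1-|\cos\theta|\ge(1-\cos2\theta)/4$.

The forms $W_q$ are bounded uniformly in $q$. The function $W_q[h]$ is continuous and positive for $q\ne0$, and by the Riemann–Lebesgue lemma it has a positive limit at infinity. For $\|\phi\|=1$, let $\epsilon$ be the norm of the part of $|\phi|$ orthogonal to $h$. The spectral gap gives

$$a_q[\phi]\le\Delta-c\epsilon^2-\max(0,\,W_q[h]-C\epsilon).$$

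Hence $\sup_{q\ge\delta}\Delta(q)<\Delta$ for every $\delta>0$. Setting $\Delta_q=\max(\Delta(q),2\Delta/3)$, we have

$$\|e^{t\mathcal L_q}\|\le e^{t\Delta_q},\qquad \tfrac23\Delta\le\Delta_q\le\Delta-c\min(q^2R^2,1).\tag{12}$$

*The correlations.* The Fourier transform of $F_S$ in all the $\mathbf z_i$ has the form $e^{i\mathbf q_S\cdot\mathbf x}r^2\phi_S$, with $\mathbf q_S=\sum_{i\in S}\mathbf q_i$. Let $\tilde w_i(\mathbf q)$ be the function $\phi$ obtained in this way from (3). In the supremum norm on the disc it is continuous in $\mathbf q$ and bounded by $C(1+qR)^{-3}$.

In this representation the vertex is

$$V[\phi_1,\phi_2](\mathbf r)=\frac{\bar\alpha(r)}\pi\int d^2r_1\cos\frac{\mathbf q_1\cdot\mathbf r_2-\mathbf q_2\cdot\mathbf r_1}2\;\phi_1(\mathbf r_1)\phi_2(\mathbf r_2),\qquad\mathbf r_2=\mathbf r-\mathbf r_1 .$$

It is continuous in the momenta. Young's inequality and the finite area of the disc give $\|V[\phi_1,\phi_2]\|\le C\|\phi_1\|\|\phi_2\|$, uniformly in the momenta.

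Put $\hat\phi_S=\phi_S\prod_{i\in S}e^{-\Delta_{q_i}y_i}$. These functions obey (4) with $P_t$ replaced by

$$\exp\Big[t\Big(\mathcal L_{q_S}-\sum_{i\in S}\Delta_{q_i}\Big)\Big].$$

For $|S|\ge2$, this operator has norm at most $e^{-\Delta t/3}$ by (12). Induction on $|S|$ gives

$$\|\hat\phi_S\|\le C\prod_{i\in S}(1+q_iR)^{-3}.$$

Now let all $y_i\to\infty$ and all $q_i\to0$. Since the pole is isolated, $\hat\phi_{\{i\}}\to(h,\tilde w_i(0))\,h$. The last term of (4) tends to zero. Dominated convergence and a second induction give $\hat\phi_S\to M_S\prod_{i\in S}(h,\tilde w_i(0))$, where

$$M_{\{i\}}=h,\qquad M_S=\sum_{\{S_1,S_2\}}(|S|\Delta-\mathcal L_0)^{-1}\,V[M_{S_1},M_{S_2}]\big|_{q=0}>0 .\tag{13}$$

The average over initial dipoles is continuous and multilinear on $\mathcal H$, because their joint density is bounded. The factors $(h,\tilde w_i(0))$ cancel against those in the $G_i$. The Fourier transform of $F^H$ therefore satisfies

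$$\frac{\tilde F^H}{\prod_iG_i^H}=[m_n^H+o(1)]\prod_ie^{(\Delta_{q_i}-\Delta)y_i^H},\qquad m_n^H=\frac{\mathbb E\sum\prod_\mu r_\mu^2M_{S_\mu}(\mathbf r_\mu)}{\big(\mathbb E\sum_\mu r_\mu^2h(r_\mu)\big)^n}.\tag{14}$$

The sum in the numerator is over assignments of gluons to the initial dipoles $\mu$, and the product is over the dipoles that receive a nonempty set $S_\mu$. Setting all $q_i=0$ identifies $m_n^H$ with the normalized multiplicity moment. For arbitrary momenta the same formula holds with the bracket replaced by a quantity bounded by $C\prod_i(1+q_iR)^{-3}$.

*The cross-section.* In momentum space,

$$I=\int\prod_i\frac{d^2q_i}{(2\pi)^2}\,(2\pi)^2\delta^2\Big(\sum_i\mathbf q_i\Big)\,\tilde F^A\tilde F^{B*}.$$

By (12), the region where some $q_i>1/R$ contributes $O(e^{-cY})$ to (2). In the remaining region put $\mathbf q_i=\mathbf k_i/\sqrt Y$. Then (12) provides a Gaussian majorant, while (10) and (14) give the limit. Hence

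$$\frac1{\sigma_{eff,n}^{\,n-1}}\simeq m_n^Am_n^B\int d^2b\left[\frac{e^{-b^2/4\alpha'Y}}{4\pi\alpha'Y}\right]^n=\frac{m_n^Am_n^B}{n\,(4\pi\alpha'Y)^{n-1}},$$

which proves I.

## 4 Scale invariance and the energy dependence of $\sigma_{eff}$

We now take $R=\infty$ and fixed coupling, and use $\tau=\bar\alpha y$ as the evolution variable. By Möbius invariance,

$$E^\gamma(d;\mathbf z)=\left(\frac{r^2}{|\mathbf x_0-\mathbf z|^2\,|\mathbf x_1-\mathbf z|^2}\right)^{\gamma}$$

is an eigenfunction of $P_\tau$ with the eigenvalue in (5).

*One gluon.* Let $\xi=\ell w\in(0,1]$, and let $\mathbf K$ be the complete elliptic integral as a function of the modulus. Define

$$v=\frac{\sqrt\xi\;\mathbf K(\sqrt{1-\xi})}{2\pi\ell},\qquad \kappa(\tau)=\pi^2\int_0^\infty\frac{\lambda^2e^{\tau\chi_\lambda}\,d\lambda}{\cosh(\pi\lambda/2)}\simeq\frac{\pi^{5/2}e^{\omega\tau}}{4(D\tau)^{3/2}}.$$

We claim that

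$$0\le P_\tau w\le\kappa(\tau)\,v,\qquad \frac{P_\tau w}{\kappa(\tau)}\to v,\qquad \frac{\int d^2z\,P_\tau w}{\kappa(\tau)\,D\tau}\to r .\tag{15}$$

Following the hyperbolic description of the Pomeron [16], regard $X=(\mathbf z,\ell)$ as a point of the upper half-space. Its Poisson kernel is $\mathcal P(X,\boldsymbol\zeta)=\ell/(|\mathbf z-\boldsymbol\zeta|^2+\ell^2)$. Two points at hyperbolic distance $\varrho$ satisfy

$$\frac{\sin\lambda\varrho}{\lambda\sinh\varrho}=\frac1\pi\int d^2\zeta\;\mathcal P(X,\boldsymbol\zeta)^{1-i\lambda}\,\mathcal P(X',\boldsymbol\zeta)^{1+i\lambda}.$$

Let $X'$ run along the geodesic joining $\mathbf x_0$ to $\mathbf x_1$, with arc length $t$ measured from the point nearest to $X$. Then $\cosh\varrho=\cosh t/\sqrt\xi$, and

$$\Phi_\lambda\equiv\int dt\,\frac{\sin\lambda\varrho}{\lambda\sinh\varrho}=b_\lambda\int d^2\zeta\;\mathcal P(X,\boldsymbol\zeta)^{1-i\lambda}E^{(1+i\lambda)/2}(d;\boldsymbol\zeta),\qquad b_\lambda=\frac1\pi\int\frac{dt}{(2\cosh t)^{1+i\lambda}}.$$

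Both relations are Möbius covariant, and they can be checked at $d=(0,\infty)$, where the geodesic is vertical. Thus $P_\tau\Phi_\lambda=e^{\tau\chi_\lambda}\Phi_\lambda$ and $|\Phi_\lambda|\le\Phi_0$. For the same dipole, radial integration gives

$$\Phi_0=\frac{\pi\ell}2\int_0^\pi\frac{d\theta}{\sqrt{\ell^2+z^2\sin^2\theta}}=2\pi^2\ell\,v .$$

Next, $w=(2\ell)^{-1}\int dt\,\cosh^{-2}\varrho$. Differentiating the cosine transform of $1/\cosh\varrho$ gives

$$\frac{\sinh\varrho}{\cosh^2\varrho}=\int_0^\infty\frac{\lambda\sin\lambda\varrho}{\cosh(\pi\lambda/2)}\,d\lambda .$$

It follows that

$$P_\tau w=\frac1{2\ell}\int_0^\infty\frac{\lambda^2e^{\tau\chi_\lambda}\,\Phi_\lambda}{\cosh(\pi\lambda/2)}\,d\lambda .$$

The weight is positive and concentrates at $\lambda=0$, which proves the first two claims of (15).

For the third, a Feynman parameter gives $\int d^2z\,w=\pi\ell\int_0^1dt\,r^2/[\ell^2+t(1-t)r^2]$. Its Mellin representation and (5) yield

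$$\int d^2z\,P_\tau w=\frac{\pi r}4\int_{-\infty}^\infty d\lambda\;\frac{e^{\tau\chi_\lambda}\,(r/\ell)^{i\lambda}}{\cosh(\pi\lambda/2)}\;B\Big(\frac{1+i\lambda}2,\frac{1+i\lambda}2\Big).$$

Laplace's method gives the limit. Since $|B|\le\pi$, the limit can be averaged over the initial state. So $G_i^H\simeq\kappa(\tau_i)D\tau_i\,\bar r_H$, with $\bar r_H=\mathbb E\sum_\mu r_\mu$.

*Several gluons.* Put $p=2n/(n+1)$ and $a=1/(n+1)$. Let $\|F\|_*$ be the projective tensor norm: the infimum of $\sum\prod_i\|f_i\|_{L^p}$ over all decompositions $F=\sum\prod_if_i(\mathbf z_i)$. Young's inequality $\|f*f'\|_{L^n}\le\|f\|_{L^p}\|f'\|_{L^p}$, followed by Hölder's inequality in $\mathbf b$, gives

$$|I[F,F']|\le\|F\|_*\,\|F'\|_* .\tag{16}$$

The function $\mathbf K$ has only a logarithmic singularity, so $v\le C\xi^\beta\le CE^\beta$ for $0<\beta<1/2$. By scaling, $\|E^\beta\|_{L^p}=Cr^{2/p-2\beta}$, with $C$ finite when $1/(2p)<\beta<1/p$. The value $\beta=1/p-a$ meets both conditions. Hence $\|v\|_{L^p}\le Cr^{2a}$.

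Two more estimates are needed. The first, obtained by power counting, is

$$V[r^{2\gamma},r^{2\gamma'}]=Cr^{2\gamma+2\gamma'}\qquad\text{for }\gamma,\gamma'>0,\ \gamma+\gamma'<1 .$$

The second is

$$\chi(ka)<k\omega\qquad\text{for }2\le k\le n\le9 .\tag{17}$$

Indeed, $\chi(\gamma)-1/\gamma-1/(1-\gamma)$ is convex and equals $-1$ at $\gamma=0$ and $\gamma=1$. So $\chi(ka)\le(n+1)/k+k/(n+1-k)$. For $k=2$ this is at most $5.25<2\omega$, and for $k\ge3$ it is at most $10/k+k<k\omega$.

Let $\hat F_S=F_S/\prod_{i\in S}\kappa(\tau_i)$ and $k=|S|$. We show by induction that

$$\|\hat F_S\|_*\le Cr^{2ka},\qquad \|\hat F_S-N_S\|_*\to0\ \text{ as all }\tau_i\to\infty,\tag{18}$$

where

$$N_{\{i\}}=v_i,\qquad N_S=\sum_{\{S_1,S_2\}}\int_0^\infty dt\,e^{-k\omega t}P_tV[N_{S_1},N_{S_2}].$$

The case $k=1$ follows from (15) and dominated convergence. For the induction step, note that $\kappa(\tau-t)/\kappa(\tau)$ is at most $C(1+t)^{3/2}e^{-\omega t}$ and tends to $e^{-\omega t}$. By positivity and (5), the normalized integrand of (4) has norm at most

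$$C\,(1+t)^{3k/2}\,e^{-[k\omega-\chi(ka)]t}\,r^{2ka}.$$

This is integrable by (17). The last term of (4) obeys the same bound at $t=\tau_j$, so it tends to zero. Dominated convergence completes the induction.

Let $N^H$ be built from the $N_S$ in the same way as $F^H$ from the $F_S$. The bound in (18) justifies the average over initial dipoles. Then (16) gives (7), with

$$\Sigma_n=\frac{(\bar r_A\,\bar r_B)^n}{I[N^A,N^B]}.\tag{19}$$

The denominator is finite by (16) and (18), and positive because $N^H>0$. This proves II.

## 5 A confined cascade in which $\sigma_{eff}$ does not rise

Keep the coupling fixed, absorb it into $\tau$, and restore $R<\infty$. The operator $\mathcal L_q$ is still given by (8), now on $L^2(r<R,\,d^2r)$. Let $\mathbf 1$ be the constant function on the disc, and put $Z(\tau)=(\mathbf 1,e^{\tau\mathcal L_0}\mathbf 1)$.

*The growth of $Z$.* We use Szegő's theorem [17] in the following form. If $W(\lambda)\ge c>0$ grows at most logarithmically, then, over functions $g$ supported on $u>0$,

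$$\sup_g\frac{|\hat g(i)|^2}{\int W|\hat g|^2d\lambda}=\frac1{4\pi}\exp\Big[-\frac1\pi\int\frac{\ln W}{1+\lambda^2}\,d\lambda\Big].$$

For radial $\phi$ we have $(\mathbf 1,\phi)=2\pi R\,\hat g(i)$. So (9) gives, for $\Omega>\omega$,

$$(\mathbf 1,(\Omega-\mathcal L_0)^{-1}\mathbf 1)=\sup_\phi\frac{|(\mathbf 1,\phi)|^2}{(\phi,(\Omega-\mathcal L_0)\phi)}=\pi R^2\exp\Big[-\frac1\pi\int\frac{\ln(\Omega-\chi_\lambda)}{1+\lambda^2}\,d\lambda\Big].$$

The analytic continuation is bounded near $\Omega=\omega$, so the spectral measure is absolutely continuous there. For $\Omega<\omega$ its density is

$$R^2\sin(2\arctan\lambda_\Omega)\,\exp\Big[-\frac1\pi\int\frac{\ln|\Omega-\chi_\lambda|}{1+\lambda^2}\,d\lambda\Big],\qquad \chi_{\lambda_\Omega}=\Omega,\quad\lambda_\Omega>0 .$$

At the edge this behaves as a positive multiple of $\sqrt{\omega-\Omega}$. Consequently

$$Z(\tau)\asymp\frac{e^{\omega\tau}}{(1+\tau)^{3/2}}\asymp\kappa(\tau),\qquad \int_0^\tau Z(t)Z(\tau-t)\,dt\le CZ(\tau).\tag{20}$$

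*The gluon number.* Let $\Psi$ be $r^2$ times the mean density of the initial dipole vectors, so that $G=(\Psi,e^{\tau\mathcal L_0}\tilde w(0))$. The function $\Psi$ is bounded, and $\tilde w(0)$ lies between two positive constants. Hence $G\le CZ$.

For the opposite bound, write $\mathcal L_0=\mathcal L'+\epsilon|\mathbf 1)(\mathbf 1|$ with $\epsilon=1/(4\pi R^2)$. The off-diagonal kernel of $\mathcal L'$ is nonnegative, so $e^{t\mathcal L'}$ preserves positivity. For $\tau\ge1$, Duhamel's formula gives

$$(\Psi,e^{\tau\mathcal L_0}\mathbf 1)\ge\epsilon\int_0^1dt\,(\Psi,e^{t\mathcal L'}\mathbf 1)\,Z(\tau-t)\ge cZ(\tau).$$

Thus $G\asymp\kappa(\tau)$. In particular $\sigma_1\propto G^AG^B$ grows as $s^{\omega\bar\alpha}$, up to logarithms.

*Lower bound on $\sigma_{eff}$.* Discarding dipoles can only decrease $F$. Eqs. (16) and (18) therefore give $I\le C\prod_i\kappa(\tau_i^A)\kappa(\tau_i^B)$. Since $G\asymp\kappa$, we obtain $\sigma_{eff}\ge c$.

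*Upper bound on $\sigma_{eff}$.* Positivity of $P_\tau$ gives $|e^{\tau\mathcal L_q}\phi|\le e^{\tau\mathcal L_0}|\phi|$. The kernel of $\mathcal L_0-\mathcal L_q$ is at most $q^2/8\pi$. For $|\phi|\le1$, Duhamel's formula and (20) then give

$$\big(\Psi,\,|e^{\tau\mathcal L_q}\phi-e^{\tau\mathcal L_0}\phi|\big)\le Cq^2\int_0^\tau Z(t)Z(\tau-t)\,dt\le Cq^2Z(\tau).$$

The initial centres lie in a bounded region, and $\tilde w(\mathbf q)\to\tilde w(0)$ uniformly as $q\to0$. So the Fourier transform of $\rho$ satisfies $\mathbb E\tilde\rho(\mathbf q)/G\to1$ as $q\to0$, uniformly in $\tau\ge1$.

Choose $q_0$ such that $|\mathbb E\tilde\rho|\ge G/2$ for $q\le q_0$ in both hadrons. For identical scatterings, $\tilde F(\mathbf q,-\mathbf q)=\mathbb E|\tilde\rho(\mathbf q)|^2\ge|\mathbb E\tilde\rho(\mathbf q)|^2$. Therefore

$$\frac1{\sigma_{eff}}=\int\frac{d^2q}{(2\pi)^2}\,\frac{\mathbb E|\tilde\rho^A|^2\;\mathbb E|\tilde\rho^B|^2}{(G^AG^B)^2}\ge\frac{q_0^2}{64\pi},$$

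which proves III.

## 6 Comparison with data and models

Result I is the case closest to proton collisions. For DPS it reads

$$\sigma_{eff}\simeq\frac{8\pi\alpha'}{m_2^A\,m_2^B}\,\ln s .$$

The sign of the trend agrees with that noted in [1] for four jets and quarkonium pairs. Correlations persist at infinite energy and divide the independent-parton value by $m_2^Am_2^B\ge1$.

By (11), the coefficient of $\ln s$ is at most $\pi R^2\bar\alpha_{max}/2$. For the illustrative values $R=0.5$ fm and $\bar\alpha_{max}=0.4$ this is about 1.6 mb. The simulation of [3] at $Q^2=10\ \mathrm{GeV}^2$ gives 35.3 mb at 1.5 TeV and 40.4 mb at 15 TeV, or about 1.1 mb per unit of $\ln s$.

This comparison is only one of magnitude. Our results are asymptotic at fixed $Q_i$, and they do not determine the subleading terms, which carry the process dependence seen at present energies. They refer to the linear, large-$N_c$ cascade with a sharp confinement radius. Saturation, energy conservation, quarks, and spin and colour correlations are omitted. The restriction $n\le9$ in II comes from the estimate (17), and in III we have proved bounds, not the existence of a limit.

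Within this framework:

- With confinement and running coupling, every $\sigma_{eff,n}$ rises as $\ln s$, and a single $\sigma_{eff}$ describes all pairs of gluon initiated processes at leading order. The proportionality to the inelastic cross-section proposed in [1] cannot then persist if the latter grows as $\ln^2s$.
- With scale invariance, $\sigma_{eff,n}\propto(\ln s)^{2n/(n-1)}$ for central production. DPS gives $\ln^4s$, and the ratio $\sigma_{eff,3}/\sigma_{eff,2}$ falls as $1/\ln s$.
- With confinement and fixed coupling, $\sigma_{eff}$ stays bounded. Growing single scattering cross-sections therefore do not by themselves force $\sigma_{eff}$ to diverge.
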